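# Weighted Einstein manifolds with harmonic Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez and Mojón-Álvarez classified the weighted Einstein manifolds whose weighted Weyl tensor is weighted harmonic. We give local and global classifications under the strictly weaker assumption that the ordinary Cotton tensor vanishes. They hold for all dimensions $n\ge3$, all $m>0$ and all values of the scale. If the scale is nonzero, the metric is locally a warped product with a single Einstein fibre. We also construct complete non-Einstein examples on $S^n$, $\mathbb R^n$ and $S^1\times\Sigma$.

## 1. Introduction

Let $(M^n,g,f,m,\mu)$ be a connected smooth metric measure space with $n\ge3$, $m>0$ and $f$ nonconstant. Put $v=e^{-f/m}$. The weighted Schouten scalar and tensor are given by
$$2(n+m-1)J^m_f=\mathrm{scal}-2m\frac{\Delta v}{v}+m(m-1)\frac{\mu-|\nabla v|^2}{v^2},$$
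$$(n+m-2)P^m_f=\mathrm{Ric}-\frac mv\nabla^2v-J^m_fg .$$
The space is *weighted Einstein* if $P^m_f=\lambda g$ for a constant $\lambda$. Case [C] showed that then $J^m_f=(n+m)\lambda-m\kappa/v$ for a constant $\kappa$, called the *scale*. With $\Lambda_0=2(n+m-1)\lambda$, the weighted Einstein condition with scale $\kappa$ is therefore equivalent to
$$\mathrm{Ric}-\frac mv\nabla^2v=\Lambda g,\qquad \Lambda:=\Lambda_0-\frac{m\kappa}{v},\tag{1}$$
$$I:=v\Delta v+(m-1)|\nabla v|^2+\Lambda_0v^2-(n+2m-2)\kappa v=(m-1)\mu .\tag{2}$$
For $\kappa=0$, equation (1) is the quasi-Einstein equation.

Let $C$ be the Cotton tensor of $g$. For $n\geq4$, $C=0$ means that the Weyl tensor $W$ is harmonic. For $n=3$, it means that $g$ is locally conformally flat.

### Previous results

* Brozos-Vázquez and Mojón-Álvarez [BM, Theorems 1.3 and 1.5] assume $\delta_fW^m_f=0$, where $W^m_f$ is the weighted Weyl tensor. They prove that $g$ is then Einstein, apart from one incomplete family with $m=\frac12$. The complete examples are the weighted space forms and one family of Einstein warped products. Their hypothesis implies $C=0$ [BM, Remark 1.4].
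* Catino [Ca] obtains a local warped product structure for generalized quasi-Einstein manifolds. He assumes both $C=0$ and $W(\nabla f,\cdot,\cdot,\cdot)=0$.
* Under $C=0$ alone, the case $\kappa=0$ was classified by Shin [S] for $n=4$, $m\ne1$, and by Cao, Li and Siene [CLS] for $n\ge5$, $m>1$.
* For $m=1$, (1) is an equation of static type. Harmonic curvature in that setting is treated in [KS], [L] and [K].

### New results

Consider $g=dt^2+\sum_i h_i(t)^2g_i$ and $v=v(t)$, where $g_i$ has dimension $n_i$ and $\mathrm{Ric}_{g_i}=r_ig_i$. Put $\xi_i=h_i'/h_i$, $u=v'/v$ and $H=\sum n_i\xi_i$. Then (1) is the system
$$\sum_i n_i(\xi_i'+\xi_i^2)+m(u'+u^2)=-\Lambda,\qquad \xi_i'+(H+mu)\xi_i=\frac{r_i}{h_i^2}-\Lambda .\tag{3}$$

**Theorem 1.** *A weighted Einstein manifold has $C=0$ if and only if, near each regular point of $f$, it has one of the following forms. In (II) and (III), $n_1,n_2\ge1$ and $n_1+n_2=n-1$.*

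**(I)** *$g=dt^2+\varphi(t)^2g_\Sigma$ and $v=v(t)$, where $\mathrm{Ric}_{g_\Sigma}=rg_\Sigma$ and $(\varphi,v)$ solves (3) with one fibre.*

**(II)** *$\kappa=0$, $g=dt^2+h(t)^2g_1+g_2$ and $v=h'$, where*
$$h'^2=c_0-Kh^2+c_1h^{1-n_1},\quad K=\frac{\Lambda_0}{n_1+m},\quad \mathrm{Ric}_{g_1}=(n_1-1)c_0g_1,\quad \mathrm{Ric}_{g_2}=\Lambda_0g_2 .$$
*Here $(K,c_1)\neq(0,0)$, and $c_1=0$ unless $m=1$ and $n_1\ge2$. If $m\ne1$, then $\mu=Kc_0$.*

**(III)** *$\kappa=\lambda=\mu=0$, $m\ne1$, $g=dt^2+t^{2a_1}g_1+t^{2a_2}g_2$ and $v=ct^b$. Here $g_1,g_2$ are Ricci-flat, $a_1\ne a_2$, $a_1a_2b\ne0$, and*
$$a_1+a_2-b=n_1a_1+n_2a_2+mb=n_1a_1^2+n_2a_2^2+mb^2=1 .$$

In particular, **if $\kappa\ne0$, only (I) occurs**. Catino's radial Weyl hypothesis is then automatic, and in dimension four $g$ is locally conformally flat.

**Theorem 2.** *Let a weighted Einstein manifold be complete, with $C=0$. Then its universal cover is one of the following.*

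**(a)** *A global solution of form (I). It is rotationally symmetric on $S^n$ or $\mathbb R^n$, or it is $\mathbb R\times_\varphi\Sigma$ with $\Sigma$ complete Einstein.*

**(b)** *A product $M_1^{n_1+1}\times M_2^{n_2}$ of form (II), with $\kappa=0$, $\lambda<0$ and $M_2$ complete Einstein. One of the following holds:*

1. *$M_1$ is hyperbolic space of curvature $K$, and $v=c\cosh(\sqrt{-K}\,t)$, where $t$ is the distance from a point.*
2. *$M_1=\mathbb R\times_h\Sigma_1$, with $\Sigma_1$ complete Ricci-flat and $h=ce^{\sqrt{-K}\,t}$.*
3. *$m=1$, $n_1\ge2$ and $M_1=\mathbb R\times_h\Sigma_1$, with $\Sigma_1$ complete Einstein. The function $h$ increases from a positive double zero of $c_0-Kh^2+c_1h^{1-n_1}$ to $\infty$.*

*If $M$ is closed, the cover is as in (a). It is then either $S^n$, or $\mathbb R\times_\varphi\Sigma$ with $r<0$ and $\varphi,v$ periodic.*

**Theorem 3.** *For every $n\ge3$ and every positive $m\neq1$, there are complete weighted Einstein structures with $C=0$, $\kappa\ne0$ and $g$ not Einstein on each of the following:*

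1. *$S^n$, with one curve of solutions for each even integer $j\ge2$;*
2. *$\mathbb R^n$, both with $\lambda=0$ and with $\lambda<0$;*
3. *$S^1\times\Sigma$, with $\lambda<0$, for every closed Einstein manifold $\Sigma^{n-1}$ of negative scalar curvature.*

By [BM, Theorem 1.5], all these examples have $\delta_fW_f^m\neq0$. So our hypothesis is strictly weaker than that of [BM], even on closed manifolds. The spaces of [BM] are the solutions of form (I) that satisfy the extra equation $\varphi'v'/\varphi=\kappa-2\lambda v$.

The new cases of Theorems 1 and 2 are $\kappa\ne0$, $m\neq1$, $n\ge4$, and $\kappa=0$, $0<m<1$, $n\ge5$. We do not claim the zero-scale models themselves as new. As in [CLS], form (I) is described by an ODE system, and we do not enumerate its complete solutions.

The proof has two main steps. A count of zeros of rational functions shows that the level sets of $f$ have at most two principal curvatures (§4). When $\kappa\neq0$, two principal curvatures are excluded by studying the invariant subvarieties of a quadratic vector field (§5).

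Throughout, $N=n-1$ and $p=n+m-2$. Auxiliary notation introduced in §§4–7 is local to each section.

## 2. Preliminaries

Weighted Einstein structures are real analytic in harmonic coordinates [BM, Theorem 2.5]. In particular, the regular points of $f$ are dense.

For any metric $g$ and any $v>0$, put $\mathcal E=\mathrm{Ric}-\frac mv\nabla^2v-\Lambda g$. From $\operatorname{div}\mathrm{Ric}=\frac12d\,\mathrm{scal}$ and $\operatorname{div}\nabla^2v=d\Delta v+\mathrm{Ric}(\nabla v,\cdot)$ we get
$$v^{-m}\operatorname{div}(v^m\mathcal E)=\tfrac12d\,\mathrm{scal}-\frac mv\,d\Delta v-\frac{m(m-1)}{2v^2}\,d|\nabla v|^2-d\Lambda-\frac{m\Lambda}{v}\,dv .$$
Substituting $\mathrm{scal}=\operatorname{tr}\mathcal E+m\Delta v/v+n\Lambda$ gives
$$v^{-m}\operatorname{div}(v^m\mathcal E)=\tfrac12\,d\operatorname{tr}\mathcal E-\frac{m}{2v^2}\,dI .\tag{4}$$
Thus (1) forces $I$ to be constant; for $\kappa=0$ this is due to Kim and Kim [KK]. If $m\ne1$, every solution of (1) is therefore weighted Einstein, with $\mu=I/(m-1)$.

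**The "if" part of Theorem 1.** Direct substitution shows that (II) and (III) satisfy (2) and (3). In all three forms, $q=\xi_i'+\xi_i^2-u\xi_i$ is independent of $i$. It equals $0$ in (II) and $-a_1a_2/t^2$ in (III).

Put $\sigma=\mathrm{scal}/(2N)$. By (1), the tensor $\mathrm{Ric}-\sigma g$ has eigenvalue $A_0=m(u'+u^2)+\Lambda-\sigma$ on $\partial_t$, and eigenvalue $A_i=mu\xi_i+\Lambda-\sigma$ on the $i$-th fibre. Up to symmetry, the only possibly nonzero components of $C$ in an adapted orthonormal frame are
$$C(\partial_t,X,X)=A_i'+\xi_i(A_i-A_0)=muq+(\Lambda-\sigma)',$$
with $X$ tangent to the $i$-th fibre. These components are all equal and $C$ is trace-free, so they vanish. By density, $C=0$ everywhere.

In §§3–6 we assume $C=0$.

## 3. The level sets

The first reductions follow the pattern of [S], [L] and [CLS]. We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

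Put $\mathcal A=\mathrm{Ric}-\Lambda\,\mathrm{Id}$ and $\zeta=d(\sigma-\Lambda)$. Differentiating $m\nabla^2v=v\mathcal A$ and using $C=0$ gives
$$mR(X,Y)\nabla v=dv(X)\mathcal AY-dv(Y)\mathcal AX+v\big(\zeta(X)Y-\zeta(Y)X\big).\tag{5}$$
Let $\alpha=\langle\mathcal A\nabla v,\cdot\rangle$. Pairing (5) with $\nabla v$, and tracing it, give respectively
$$dv\wedge(\alpha-v\zeta)=0,\qquad dv\wedge\big((m-1)\alpha+Nv\zeta\big)=0 .$$
Since $p\ne0$, both $\alpha$ and $\zeta$ are multiples of $dv$ near a regular point $o$. Hence $|\nabla v|$ and $\sigma$ are locally functions of $v$. By the trace of (1), so is $\Delta v$.

Choose $t$ with $|\nabla t|=1$ and $v=v(t)$, so that $u=v'/v\ne0$. Let $S$ be the shape operator $\nabla^2t$ of the level sets $\Sigma_t$. Its trace $H$ depends only on $t$, and $\mathcal A=muS$ on $T\Sigma_t$. Equation (5) gives $R(X,Y)\partial_t=0$ for $X,Y$ tangent to $\Sigma_t$, so $S$ is a Codazzi tensor on $\Sigma_t$. Together with the Riccati equation, (5) also gives
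$$S'+S^2=uS+q\,\mathrm{Id},\qquad q=q(t):=\frac{\zeta(\partial_t)}{mu}.\tag{6}$$

By (6), $\operatorname{tr}S^{j+1}=u\operatorname{tr}S^j+q\operatorname{tr}S^{j-1}-\frac1j(\operatorname{tr}S^j)'$. By induction, the eigenvalues of $S$ depend only on $t$.

Let $(\Sigma_{t_0},g_0)$ be the level set through $o$, with shape operator $S_0$. Let $D_1,\dots,D_k$ be the eigenbundles of $S_0$, with ranks $n_1,\dots,n_k$. Since (6) has scalar coefficients, $S$ remains diagonal in a parallel frame along each normal geodesic. Therefore
$$g=dt^2+\sum_{i=1}^kh_i(t)^2\,g_0|_{D_i},\qquad h_i''=uh_i'+qh_i,\qquad h_i(t_0)=1.\tag{7}$$
The principal curvatures $\xi_i=h_i'/h_i$ solve the same scalar Riccati equation, so they remain distinct.

By the Gauss equation and (1), the Ricci tensor of $\Sigma_t$ acts on $D_i$ as the scalar
$$\rho_i=-\xi_i^2+\big(H+(m+1)u\big)\xi_i+\Lambda+q .\tag{8}$$
The normal component of (1) is
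$$m(u'+u^2)+uH+Nq+\Lambda=0 .\tag{9}$$

We do not yet know that $g_0$ is a product. The next lemma adapts Cartan's identity for isoparametric hypersurfaces.

**Lemma 4.** *If $k\le2$, then $S_0$ is parallel. For any $k$, there is a constant symmetric matrix $(\mathcal K_{ij})$ such that, along the normal geodesic through $o$,*
$$\rho_i=\sum_j\frac{n_j\mathcal K_{ij}}{h_ih_j},\qquad \sum_{j\ne i}\frac{n_j\mathcal K_{ij}}{\xi_i(t_0)-\xi_j(t_0)}=0 .\tag{10}$$

*Proof.* Work on $(\Sigma_{t_0},g_0)$, with an orthonormal eigenframe $e_a$ and constant eigenvalues $\xi_a$. The tensor $T=\nabla S_0$ is totally symmetric, and
$$T_{abc}=(\xi_b-\xi_c)\langle\nabla_{e_a}e_b,e_c\rangle .$$
So $T_{abc}=0$ unless $\xi_a,\xi_b,\xi_c$ are distinct. This proves the first claim.

Suppose $\xi_a\neq\xi_b$. Then $(\nabla_aT)_{bab}=-2\sum_cT_{abc}^2/(\xi_b-\xi_c)$, where the sum runs over $\xi_c\notin\{\xi_a,\xi_b\}$. The Ricci identity $(\nabla_aT)_{bab}-(\nabla_bT)_{aab}=(\xi_b-\xi_a)\sec_{ab}$ gives
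$$\sec_{ab}=2\sum_c\frac{T_{abc}^2}{(\xi_a-\xi_c)(\xi_b-\xi_c)} .$$
Hence $\sum_{b:\,\xi_b\ne\xi_a}\sec_{ab}/(\xi_a-\xi_b)=0$, by antisymmetry in $b$ and $c$. Put $\sec_{aa}=0$, and let $\mathcal K_{ij}$ be the average of $\sec_{ab}(o)$ over $e_a\in D_i$, $e_b\in D_j$. The second identity in (10) follows.

By (7), the metric of $\Sigma_t$ is $g_0(B\cdot,B\cdot)$, where $B$ is a linear combination of $\mathrm{Id}$ and $S_0$ with coefficients depending only on $t$. Since $B$ is Codazzi, the metric connection $B^{-1}\circ\nabla\circ B$ is torsion-free, so it is the Levi-Civita connection of $\Sigma_t$. Its curvature is $B^{-1}R^{g_0}B$. The sectional curvature of $e_a\wedge e_b$ in $\Sigma_t$ is thus $\sec_{ab}/(h_ih_j)$. Averaging gives the first identity. ∎

## 4. There are at most two principal curvatures

**Proposition 5.** $k\le2$.

*Proof.* Suppose $k\ge3$. Then $n_i\le N-2<p$ for all $i$.

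**Step 1: a projective parameter.** Choose solutions $a,b$ of $h''=uh'+qh$ near $t_0$ such that $a>0$, $a$ is proportional to no $h_i$, and $ab'-a'b=v$. This is possible because Wronskians of this equation are constant multiples of $v$.

Use $s=b/a$ as the variable, and denote $d/ds$ by a dot. Then $s'=v/a^2$ and $h_i=\varepsilon_ia\,(s-c_i)$, with $\varepsilon_i\ne0$ and distinct constants $c_i$. Put
$$x_i=\frac1{s-c_i},\quad X=\sum n_ix_i,\quad F=\frac{v^2}{a^2}=a^2s'^2,\quad A=\frac{\dot a}a,\quad U=\frac{\dot v}v,\quad \beta=\frac{\dot F}{2F}=U-A .$$
Since $s''=s'^2(U-2A)$, we have
$$\xi_i=s'(A+x_i),\quad u=s'U,\quad q=s'^2(\dot A-A^2),\quad u'+u^2=s'^2(\dot U+2U\beta).$$
Equation (9) becomes
$$a^2(\Lambda+q)=-F\big[m(\dot U+2U\beta)+U(NA+X)+(N-1)(\dot A-A^2)\big].$$
Insert this in (8), and use $A=U-\beta$ and $\dot\beta+2\beta^2=\ddot F/(2F)$. The result is
$$a^2\rho_i=-Fx_i^2+Gx_i-B,\tag{11}$$
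where
$$G=pFU+FX-\tfrac{N-2}2\dot F,\qquad B=pF(\dot U-U^2+3U\beta)+\tfrac12\dot FX-\tfrac{N-1}2\ddot F .\tag{12}$$
With $k_{ij}=\mathcal K_{ij}/(\varepsilon_i\varepsilon_j)$, the identities (10) become
$$a^2\rho_i=x_i\sum_jn_jk_{ij}x_j,\qquad \sum_{j\ne i}\frac{n_jk_{ij}}{c_i-c_j}=0 .\tag{13}$$

**Step 2: $F$ is a polynomial.** Equate the two expressions for $a^2\rho_i$ and divide by $x_i^2$:
$$\sum_jn_jk_{ij}+\sum_jn_jk_{ij}(c_j-c_i)x_j=-F+G(s-c_i)-B(s-c_i)^2 .$$
Let $\mathcal Q\subset\mathbb R^k$ be the space of vectors $(Q(c_i))_i$, where $Q$ is a polynomial of degree at most two. For each $s$, the right side lies in $\mathcal Q$. The functions $1,x_1,\dots,x_k$ are linearly independent. So $\mathcal Q$ contains the vector $(\sum_jn_jk_{ij})_i$ and, for each $j$, the vector $(k_{ij}(c_j-c_i))_i$.

The polynomial representing the last vector vanishes at $c_j$. Hence $k_{ij}=L_j(c_i)$ for $i\ne j$, with $L_j$ affine. The matrix $(L_j(c_i))$ is symmetric, and its columns lie in the span of $(1)_i$ and $(c_i)_i$. It therefore equals $(\ell(c_i,c_j))$ for some
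$$\ell(c,c')=\ell_0+\ell_1(c+c')+\ell_2cc' .$$
Moreover,
$$n_i\big(\ell(c_i,c_i)-k_{ii}\big)=\sum_jn_j\ell(c_i,c_j)-\sum_jn_jk_{ij}=\hat F(c_i)$$
for a polynomial $\hat F$ of degree at most two. Thus
$$a^2\rho_i=\sum_jn_j\ell(c_i,c_j)x_ix_j-\hat F(c_i)x_i^2 .$$

Put $D(s)=\ell(s,s)$. Since $c_i=s-1/x_i$, Taylor expansion about $s$ gives
$$\ell(c_i,c_j)x_ix_j=Dx_ix_j-\tfrac12\dot D(x_i+x_j)+\tfrac12\ddot D,\qquad \hat F(c_i)x_i^2=\hat Fx_i^2-\dot{\hat F}x_i+\tfrac12\ddot{\hat F}.$$
There are at least three distinct $x_i$, so we may compare coefficients with (11):
$$F=\hat F,\qquad G=\dot F+DX-\tfrac N2\dot D,\qquad B=\tfrac12\ddot F+\tfrac12\dot DX-\tfrac N2\ddot D .\tag{14}$$

**Step 3: an identity of rational functions.** Put $E=D-F$ and $Z=pFU$. Comparing (12) with (14) gives
$$Z=EX-\tfrac N2\dot E,\qquad \dot Z+Z(\beta-U)=\tfrac12\dot EX-\tfrac N2\ddot E .$$
In particular $E\not\equiv0$, because $U\neq0$. Eliminating $\dot Z$ yields
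$$Z^2=p\big(\tfrac12Z\dot F+FE\dot X+\tfrac12F\dot EX\big).\tag{15}$$
Both sides are rational in $s$, so (15) holds identically.

Compare the double poles at $c_i$. If $E(c_i)=0$, then $Z$ is regular at $c_i$, and we also compare the residues. We find that, at $s=c_i$,
$$E\,(n_iE+pF)=E\,\big(pD-(p-n_i)E\big)=0,\qquad\text{and}\qquad E=0\ \Rightarrow\ D\dot E=0 .\tag{16}$$

**Step 4: $D$ has no real zero.** If $D\equiv0$, then (16) gives $E$ at least three zeros, which is impossible.

Suppose instead that $D\not\equiv0$ has a real zero $c_*$. We follow Cartan's argument, using $\sum_{j\ne i}n_j\ell(c_i,c_j)/(c_i-c_j)=0$ from (13). There are two cases.

*Case 1: $D=P_1P_2$ with $P_1,P_2$ linearly independent real affine functions.* The values $w_i=P_1(c_i)/P_2(c_i)\in\mathbb R\cup\{\infty\}$ are distinct. The quotient $\ell(c_i,c_j)/(c_i-c_j)$ is a fixed nonzero multiple of $(w_i+w_j)/(w_i-w_j)$. Choose $i$ with $|w_i|$ maximal. Then all the latter terms are nonnegative, and at most one is zero. Since $k\geq3$, their weighted sum is positive, a contradiction.

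*Case 2: $D$ is a multiple of $(s-c_*)^2$.* Put $w_i=1/(c_i-c_*)$, and choose $i$ with the largest finite $w_i$. The terms are a fixed nonzero multiple of $1/(w_i-w_j)$, read as zero if $w_j=\infty$. This gives the same contradiction.

So $D$ has a constant sign $\epsilon$ on $\mathbb R$.

**Step 5: counting zeros.** Put
$$\Gamma=E+\frac pNF,\qquad \widetilde Z=\Gamma X-\tfrac N2\dot\Gamma,\qquad V=-\dot X-\frac{X^2}N=\frac1N\sum_{i<j}n_in_j(c_i-c_j)^2x_i^2x_j^2 .$$
Then (15) can be written as
$$Z\widetilde Z=-pFEV .\tag{17}$$

The points $c_i$ cut the circle $\mathbb R\cup\{\infty\}$ into $k$ open arcs. The functions $Z$ and $\widetilde Z$ are regular on these arcs. This includes $\infty$, because $X=N/s+O(s^{-2})$.

The function $V$ is positive at the finite points of the arcs and vanishes to order exactly four at $\infty$. Also $FE$ is a nonzero polynomial of degree at most four. So $FEV$ has at most four zeros on the arcs, counted with multiplicity. It has at most two if $E$ has a double zero at some $c_i$.

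By (16), each $i$ satisfies one of the following.

* (α) $E(c_i)=pD(c_i)/(p-n_i)$. Then $E(c_i)$ and $\Gamma(c_i)=(1-n_i/N)E(c_i)$ both have sign $\epsilon$.
* (β) $E$ has a double zero at $c_i$. Then $\Gamma(c_i)=pD(c_i)/N$ has sign $\epsilon$.

Thus $\widetilde Z$ has a simple pole at every $c_i$, and all its residues $n_i\Gamma(c_i)$ have the same sign. It therefore vanishes somewhere on each of the $k$ arcs.

If (β) occurs for some $i$, then (17) gives $k\le2$. Otherwise $Z$ also vanishes on each arc, for the same reason, and (17) gives $2k\le4$. Both conclusions contradict $k\ge3$. ∎

## 5. Two principal curvatures, and the proof of Theorem 1

If $k=1$, then (7) and (8) give form (I).

Assume $k=2$. By Lemma 4, $g_0$ is locally a product, so $g=dt^2+h_1^2g_1+h_2^2g_2$. By (8), each $g_i$ is Einstein and $\rho_i=r_i/h_i^2$ with $r_i$ constant.

### 5.1. Compatibility conditions

Put
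$$e=\xi_1+\xi_2,\quad \Pi=\xi_1\xi_2,\quad y=q+\Pi,\quad \omega=q-\Pi,\quad \gamma=\Lambda+y,$$
$$\theta=\sum(n_i-1)\xi_i+(m+1)u,\qquad L=H+me=\theta+(m+1)(e-u).$$
Define $\psi$ by $u'=u(e-u)-N\psi$. Since $\xi_i^2=e\xi_i-\Pi$, equations (6) and (8) read
$$\xi_i'=(u-e)\xi_i+y,\qquad \rho_i=\theta\xi_i+\gamma .\tag{18}$$
Insert these in $\rho_i'+2\xi_i\rho_i=0$ for $i=1,2$. Since $\xi_1\ne\xi_2$, we get
$$\theta'=-\theta(u+e)-2\gamma,\qquad \gamma'=-\theta\omega .\tag{19}$$
Differentiating the definition of $\theta$ gives
$$\theta'=(u-e)\theta+2(m+1)u(e-u)+(N-2)y-(m+1)N\psi .$$
Comparison with (19) gives the first equation below, and (9) is the second:
$$2(uL+\Lambda)+Ny=(m+1)N\psi,\qquad uL+\Lambda+Nq=mN\psi .\tag{20}$$
It follows that
$$\omega=(m-1)\psi,\qquad (m-1)uL+p\Lambda=N\gamma-(m+1)N\Pi .\tag{21}$$

From (18) we have
$$\Pi'=uy+\omega(e-u),\qquad (uL)'=-N\psi L+(N+2m)uy .$$
Differentiate the second equation in (21). The term $-N\omega L$ appears on both sides and cancels, leaving
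$$p\Lambda'=-\big[(m+1)N+(m-1)(N+2m)\big]uy=-2mp\,uy .$$
But $\Lambda'=m\kappa u/v$ and $u\neq0$. Together with (19), this gives
$$y=-\frac{\kappa}{2v},\qquad y'=-uy,\qquad \theta\omega=-\gamma'=(2m+1)uy .\tag{22}$$
For $\kappa=0$, the identity $y=0$ appears in [CLS].

### 5.2. Nonzero scale is impossible

Suppose $\kappa\ne0$. By (22), $y$, $\theta$ and $\omega$ never vanish. By (21), $m\ne1$. Put
$$\tau=\frac{\theta}{2m+1},\qquad z=\frac\omega u,\qquad \nu=\frac N{m-1}.$$
Then $\omega=uz$ and $y=\tau z$. Also $\omega'=y'-2\Pi'=\omega\,(2(u-e)-3\tau)$. Hence $(\tau,u,e,z)$ is an integral curve of the homogeneous quadratic vector field $\mathcal D$ given by
$$\begin{aligned}\tau'&=\tau(3\tau-4u+3e-\nu z),&\qquad u'&=u(e-u-\nu z),\\ e'&=e(u-e)+2\tau z,& z'&=z(3u-3\tau-3e+\nu z).\end{aligned}\tag{23}$$

**The curve lies on two quadric cones.** Put $w=3\tau-3u+4e-\nu z$. By (19) and (23), $\tau w=-2\gamma/(2m+1)$. So (22) gives $(\tau w)'=2u\tau z$, that is,
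$$Q_1:=w\,(3\tau-4u+3e-\nu z)+\mathcal Dw-2uz=0 .$$
We will only need the value $Q_1(0,0,1,0)=12-4=8$.

Next put $\delta=\xi_1-\xi_2\neq0$. Then $\delta^2=e^2-2(\tau-u)z$. The definition of $\theta$ gives $(n_1-n_2)\delta=l$, where
$$l=2(2m+1)\tau-(N-2)e-2(m+1)u .$$
Hence
$$Q_2:=(n_1-n_2)^2\big(e^2-2(\tau-u)z\big)-l^2=0 .$$

**There is an invariant line in $\{z=Q_1=Q_2=0\}$.** The function $\omega/\delta^2$ is homogeneous of degree zero in $(\tau,u,e,z)$. Since $\delta'=(u-e)\delta$, its logarithmic derivative along the curve is $-3\tau\ne0$. So the curve has infinite image in $\mathbb{CP}^3$.

Let $\mathfrak a\subset\mathbb C[\tau,u,e,z]$ be the ideal generated by the homogeneous polynomials that vanish on the curve. It contains $Q_1$ and $Q_2$, it is stable under $\mathcal D$, and its projective zero set has positive dimension. By (23), the ideals
$$\mathfrak a+(z),\qquad \mathfrak a+(z,\tau),\qquad \mathfrak a+(z,\tau,u)$$
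are also stable under $\mathcal D$.

A projective variety of positive dimension meets every hyperplane, and the last ideal has at most one projective zero. Therefore one of these three ideals has a finite nonempty projective zero set. Its affine zero set is a finite union of lines through the origin.

The zero set of a $\mathcal D$-stable ideal is invariant under the local flow of $\mathcal D$, by Taylor expansion along the flow. So $\mathcal D$ is tangent to a complex line through the origin contained in $\{z=Q_1=Q_2=0\}$.

**No such line exists.** On such a line, the rates
$$3\tau-4u+3e,\qquad e-u,\qquad u-e$$
of the coordinates $\tau,u,e$ must agree for all coordinates that are nonzero. This leaves seven possibilities. The line $(\tau,u,e)=(0,0,1)$ has $Q_1\ne0$. The other six are listed below.

| $(\tau,u,e)$ | $l$ |
|---|---|
| $(1,0,0)$ | $4m+2$ |
| $(0,1,0)$ | $-2m-2$ |
| $(1,1,0)$ | $2m$ |
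| $(0,1,1)$ | $-(N-2)-2m-2$ |
| $(-4,0,3)$ | $-3(N-2)-16m-8$ |
| $(1,3,3)$ | $-3(N-2)-2m-4$ |

In each row $|l|>(N-2)|e|\ge|n_1-n_2|\,|e|$, so $Q_2\ne0$. This contradiction proves that $\kappa=0$.

### 5.3. Zero scale

Now $y=0$, $\omega=-2\Pi$, $\gamma=\Lambda_0$ and $\theta\Pi=0$. By (18), $\xi_i'=(u-e)\xi_i$. So each $\xi_i$ vanishes either identically or nowhere.

**Suppose one of them vanishes**, say $\xi_2\equiv0$. Then $q=0$ and $h_1''=uh_1'$, so $h_1'$ is a nonzero constant multiple of $v$. After rescaling $g_1$ and possibly reversing $t$, we have $v=h'$ with $h=h_1$. By (18), $r_2=\Lambda_0$ and
$$r_1=(n_1-1)h'^2+(m+1)hh''+\Lambda_0h^2 .\tag{24}$$

* If $m\ne1$, then $\psi=0$ by (21), and (20) gives $h''=-Kh$. Hence $h'^2=c_0-Kh^2$. Then (24) gives $r_1=(n_1-1)c_0$, and (2) gives $\mu=Kc_0$.
* If $m=n_1=1$, then $r_1=0$, and (24) again gives $h''=-Kh$.
* If $m=1$ and $n_1\ge2$, put $c_0=r_1/(n_1-1)$. Multiplying (24) by $h^{n_1-2}h'$ shows that $h^{n_1-1}(h'^2-c_0+Kh^2)$ is a constant $c_1$.

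In each case $(K,c_1)\ne(0,0)$, because $h''=v'\ne0$. This is form (II).

**Suppose $\Pi\ne0$.** Then $\theta\equiv0$. So $\Lambda_0=0$ by (19), $\rho_i=0$ by (18), and $m\ne1$ by (21).

The ratio $\xi_1/\xi_2$ is constant, and $\theta=0$ determines $u$. Thus $(\xi_1,\xi_2,u)=(a_1,a_2,b)\chi(t)$ with $\chi'=(b-a_1-a_2)\chi^2$. The first equation of (3) shows that $\chi$ is not constant. We may therefore normalize so that $a_1+a_2-b=1$ and $\chi=1/t$ with $t>0$.

The equation $\theta=0$ and the first equation of (3) now give the other two relations in (III), and (2) gives $\mu=0$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We use two classical results.

* For a real analytic connection, the local and restricted holonomy groups coincide [KN, Theorem II.10.8]. So on a simply connected manifold, local parallel sections extend globally.
* Tashiro's theorem [T]. Let $w$ be a nonconstant function with $\nabla^2w=\psi g$ on a complete manifold of dimension $d\geq2$. Then $w$ has at most two critical points. Away from them, $w=w(t)$ and $g=dt^2+w'(t)^2g_\Sigma$. With zero, one or two critical points, the manifold is respectively $\mathbb R\times\Sigma$, a rotationally symmetric $\mathbb R^d$, or a rotationally symmetric $S^d$.

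**Lemma 6.** *Let $(M^d,g)$, $d\ge2$, be complete, simply connected and analytic, and let $v$ be analytic. Suppose $g=dt^2+\varphi(t)^2g_\Sigma$ and $v=v(t)$ on some open set. Then this representation extends globally, in one of Tashiro's three forms.*

*Proof.* The pair $(V,\psi)=(\varphi\partial_t,\varphi')$ satisfies
$$\nabla V=\psi\,\mathrm{Id},\qquad d\psi=-\frac{\mathrm{Ric}(V,\cdot)}{d-1}.$$
It is thus a parallel section of an analytic connection on $TM\oplus\mathbb R$, and so it extends globally. Write $V=\nabla w$ and apply Tashiro's theorem. By analyticity $dv\wedge dw=0$ everywhere, so $v=v(t)$. ∎

Pass to the universal cover, and apply Theorem 1 at one regular point.

**Form (I).** Lemma 6 gives (a). The fibre is Einstein by (1).

**Form (III).** Along a complete normal geodesic, $v$ is positive and analytic on $\mathbb R$. It equals $ct^b$ on an interval, hence on $(0,\infty)$. Letting $t\to0$ contradicts $b\ne0$.

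**Form (II).** The parallel splitting extends globally, so de Rham's theorem gives a product $M_1\times M_2$. By analyticity, $M_2$ is Einstein and $v$ is a function on $M_1$. Apply Lemma 6 to $M_1$. The identities
$$v=h',\qquad h'^2=\mathcal V(h):=c_0-Kh^2+c_1h^{1-n_1}$$
persist by analyticity. Since $h'>0$, $M_1$ is not a sphere.

If $M_1$ has a pole, then $c_1=0$, and $h''=-Kh$ on $(0,\infty)$ with $h(0)=0$ and $K\neq0$. Positivity of $h'$ forces $K<0$. This is (b1).

Otherwise $t$ ranges over $\mathbb R$. If $c_1=0$, then $h''=-Kh$ with $h,h'>0$ on $\mathbb R$. So $K<0$, $h=ce^{\sqrt{-K}\,t}$ and $c_0=0$. This is (b2).

If $c_1\ne0$, let $h_0=\lim_{t\to-\infty}h$. Then $h_0>0$, because $|\mathcal V(h)|\to\infty$ as $h\to0$. Since $h_0$ is not reached in finite time, $\mathcal V(h_0)=\mathcal V'(h_0)=0$. The equation $\mathcal V'(h_0)=0$ gives $K\ne0$ and $\mathcal V''(h_0)=-2(n_1+1)K$. As $\mathcal V>0$ just above $h_0$, we get $K<0$. Then $c_1>0$ and $\mathcal V$ is strictly convex, so $h\to\infty$ as $t\to\infty$. This is (b3).

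**Closed manifolds.** In (b), $v$ is unbounded, so the cover is as in (a). Deck transformations preserve $v$, and hence permute the hypersurfaces $\{t=\text{const}\}$. On $\mathbb R^n$ they would fix the pole, so this case has no closed quotient.

On $\mathbb R\times\Sigma$ they act on $t$ by isometries, and cocompactness provides a nontrivial translation. So $v$ and $\xi=\varphi'/\varphi$ have a common period.

Put $\eta=(n-2)\xi+mu$. Subtracting the two equations of (3) gives $\eta'+mu(u-\xi)=-r/\varphi^2$. Equivalently,
$$\big(v^{-m/(n-2)}\eta\big)'=-v^{-m/(n-2)}\Big(\frac r{\varphi^2}+\frac{mp}{n-2}\,u^2\Big).\tag{25}$$
Integrating over a period gives $r<0$. The second equation of (3) then shows that $\varphi$ is periodic. ∎

## 7. Proof of Theorem 3

Since $m\ne1$, it suffices by §2 to solve (1). All the metrics below have form (I), so they have $C=0$.

**Lemma 7.** *Let $(g,v)$ be rotationally symmetric on a ball or a sphere. If $\operatorname{tr}\mathcal E=0$ and $I$ is constant, then $\mathcal E=0$.*

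*Proof.* By symmetry, $\mathcal E=\chi(t)(dt^2-g/n)$. Equation (4) says that $v^m\varphi^n\chi$ is constant. This quantity tends to zero at the pole. ∎

### The sphere

Let $g=e^{2w}g_{S^n}$ and $v=1+z$, where $w,z\in C^{2,\alpha}(S^n)$ are small and invariant under $O(n)\times O(1)$. Treat $\kappa$ as a parameter and set $\Lambda_0=N+m\kappa$. Consider the map
$$\Phi(\kappa,w,z)=\big(\operatorname{tr}\mathcal E,\ I-\Lambda_0+(n+2m-2)\kappa\big),$$
with values in pairs of invariant $C^{0,\alpha}$ functions. We have $\Phi(\kappa,0,0)=0$, and the linearization there is
$$\mathcal L_\kappa(w,z)=\Big(-2N(\Delta+n)w-m(\Delta+n\kappa)z,\ \ \big(\Delta+2N-(n-2)\kappa\big)z\Big).$$

On invariant functions, $-\Delta$ has the simple eigenvalues $j(j+N)$ for $j=0,2,4,\dots$, with eigenfunctions $Y_j$. In particular, $\Delta+n$ is invertible. For even $j\ge2$, put
$$\kappa_j=\frac{2N-j(j+N)}{n-2}<0 .$$
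The kernel of $\mathcal L_{\kappa_j}$ is spanned by a single pair $(w_j,Y_j)$. Its range consists of the pairs whose second entry is orthogonal to $Y_j$. The second entry of $(\partial_\kappa\mathcal L_\kappa)(w_j,Y_j)$ is $-(n-2)Y_j$, so this vector is not in the range.

These are the hypotheses of the Crandall–Rabinowitz theorem [CR, Theorem 1.7]. It gives a curve of zeros of $\Phi$ with $(w,z)=\varepsilon(w_j,Y_j)+o(\varepsilon)$ and $\kappa\to\kappa_j$ as $\varepsilon\to0$. These zeros are smooth by elliptic regularity, and they solve (1) by Lemma 7.

The Hessian of $Y_j$ is not pure trace, since that would force its eigenvalue to be $n$. So for small $\varepsilon\ne0$, $\nabla^2v$ is not pure trace. By (1), $g$ is not Einstein.

### Euclidean space

On the unit ball, take $g=e^{2w}g_{\mathbb R^n}$ and $v=1+z$, with $w,z\in C^{2,\alpha}$ radial and zero on the boundary. Put $\kappa=\varepsilon^2$, and either $\Lambda_0=0$ or $\Lambda_0=-\varepsilon^2$. Consider the equations
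$$\operatorname{tr}\mathcal E=0,\qquad I=\varepsilon .$$
At $\varepsilon=0$ and $w=z=0$, the linearization is $(w,z)\mapsto(-2N\Delta w-m\Delta z,\ \Delta z)$, which is invertible. The implicit function theorem, elliptic regularity and Lemma 7 give a smooth radial solution of (1) for small $\varepsilon>0$.

Continue it as a solution of (3), with $r=n-2$. By (4), $I=\varepsilon$ throughout. With $\Theta=\varphi^Nv^m$, we have
$$(\Theta\xi)'=\Theta\Big(\frac r{\varphi^2}-\Lambda\Big)>0,\qquad (\Theta u)'=\Theta\,\frac{\varepsilon-\Lambda_0v^2+(n+2m-2)\kappa v}{v^2}>0 .$$
Hence $\xi,u>0$ for $t>0$. The first equation of (3) gives
$$(N\xi+mu)'\le-\Lambda\le-\Lambda_0+\frac{m\kappa}{v(0)} .$$
So $\xi$ and $u$ cannot blow up at a finite positive time. The solution therefore exists for all $t>0$, and the metric is complete.

Suppose $g$ were Einstein, say $\mathrm{Ric}=Nk_0g$. Then $\nabla^2v=\psi g$ with $\psi=\kappa+(Nk_0-\Lambda_0)v/m$. The identity $d\psi=-\mathrm{Ric}(\nabla v,\cdot)/N$ forces $k_0=2\lambda$, so $\psi=\kappa-2\lambda v$. Evaluating $I$ at the origin gives $I=O(\varepsilon^2)$. For small $\varepsilon$, this contradicts $I=\varepsilon$.

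### Circle products

Take $\kappa=-1$ and $\Lambda_0=-m$, so that $\Lambda=m(1/v-1)$. Solve (3) with one fibre, with $r=\varepsilon\rho$ and
$$\varphi(0)=1,\qquad v(0)=1+\varepsilon,\qquad \xi(0)=u(0)=0 .$$
For $\varepsilon=0$ the solution is constant. With $\eta$ as in (25), the map
$$\Psi(\varepsilon,T,\rho)=\varepsilon^{-1}\big(u(T),\eta(T)\big)$$
therefore extends smoothly to $\varepsilon=0$. Linearizing (3) gives $\Psi(0,T,\rho)=(\bar v'(T),-\rho T)$, where
$$\bar v''=-(n-2)\bar v-\frac{N\rho}m,\qquad \bar v(0)=1,\qquad \bar v'(0)=0 .$$

Let $T_0=\pi/\sqrt{n-2}$. Then $\Psi(0,T_0,0)=0$, and the Jacobian determinant in $(T,\rho)$ at this point is $-(n-2)T_0\ne0$. So for each small $\varepsilon\neq0$ there are $T$ and $\rho$ with $u(T)=\xi(T)=0$.

By ODE uniqueness, $\varphi$ and $v$ are even about both $0$ and $T$. They are therefore $2T$-periodic. The function $v=1+\varepsilon\cos(\sqrt{n-2}\,t)+o(\varepsilon)$ is nonconstant on $[0,T]$, so (25) gives $r<0$.

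Scale the given Einstein metric on $\Sigma$ so that its Einstein constant is $r$. This gives a solution of (1) on $S^1\times\Sigma$ with $\lambda<0$.

If $g$ were Einstein, then $\varphi''/\varphi$ would be constant. A positive periodic $\varphi$ would then be constant. The Ricci eigenvalues would be $0$ and $r/\varphi^2<0$, a contradiction. ∎
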